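# Formation probabilities and the Deser formula for hadronic atoms at arbitrary strength of the strong interaction, with explicit error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n^{-3}$ law for the formation of hadronic atoms in $ns$-states is replaced by relations that hold to all orders in the strong interaction and have explicit error bounds. Given the level positions, the formation probabilities of any $k$ states determine the others with a relative error of order $(L/r_B)^{2k}$. Here $L$ bounds the range of the force, the scattering length and the source radius. The exponent $2k$ cannot be improved. Bounds are also obtained for infinite scattering length, absorptive and non-local interactions, and an open neutral channel. The Deser formula in terms of the wave function at the origin is made exact. For attractive potentials, the radius entering it gives a sharp lower bound on the effective range, but no upper bound.

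## Introduction

Hadronic atoms give access to hadron scattering at threshold [1]. Their interpretation rests on two relations. One is the Deser formula [2]

$$\Delta E_{ns}=-\frac{2\pi}{\mu}\,a\,|\psi^c_{ns}(0)|^2, \tag{1}$$

where $\mu$ is the reduced mass, $a$ the scattering length and $\psi^c_{ns}$ the Coulomb wave function. Its corrections have been studied from Trueman's work [3] up to recent effective field theory [4]. The other is Nemenov's law [5] for the formation probabilities,

$$w_n/w_m=(m/n)^3, \tag{2}$$

which enters the DIRAC measurement of the pionium lifetime.

The strong interaction changes $\psi_{ns}(0)$ by a relative amount $c_n$ of order one, so (2) needs justification. Amirkhanov et al. [6] and Voskresenskaya [7] showed in first-order perturbation theory that it survives at the level of $10^{-3}$. Numerical solutions for particular one-channel [6] and two-channel [8] potentials support this. In the same order of perturbation theory, [7] rewrites (1) in terms of a mean radius of the interaction:

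$$\Delta E_{ns}=-\frac{2\pi}{\mu}\,\langle r\rangle_s\,c_n\,|\psi^c_{ns}(0)|^2 . \tag{3}$$

The most accurate analytic treatment of (2) known to us is Lednický's [9], which includes the neutral channel. It gives

$$n^3w_n\propto 1+\phi(n)\frac{2a}{n r_B},\qquad \phi(n)\approx3, \tag{4}$$

where $r_B=1/\mu\alpha$. The remaining terms, of second order in $a/r_B$ and in the source size, appear in (4) as order-of-magnitude estimates.

Below we obtain:

- a law (29) with no free parameters, which remains valid when $a$ is not small;
- a formula (30) whose error is of fourth order, against second order in (4);
- sum rules (33) of arbitrarily high, and optimal, order;
- an exact form (35) of (3), and a sharp inequality (37) for its radius.

The error bounds in (29), (30) and (33) have explicit constants and are uniform in $n$.

Our starting point, the separation of the long-range factor from functions analytic in the energy, belongs to quantum-defect theory [10]. The resulting identity (18) is of the Fermi–Segrè type [11], and we derive it only to have it in the form we need. The new step is to bound the short-range functions to all orders in the energy, without expanding in the strength of the force. Throughout, the dynamics is non-relativistic, and the force and the source have finite radii.

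## 1 Formation of hadronic atoms at arbitrary strength of the strong interaction

We measure lengths in units of $r_B$ and the energy $\varepsilon$ in units of $\mu\alpha^2/2$. The reduced $s$-wave function obeys

$$-u''+[U(r)-2/r]\,u=\varepsilon u . \tag{5}$$

The potential $U$ may be complex. It vanishes for $r>R$ and satisfies $\int r|U|\,dr<\infty$. A level is written $\varepsilon_n=-1/\nu_n^2$ with $\operatorname{Re}\nu_n>0$, and its wave function is normalized by $\int u_n^2\,dr=1$.

The source is a finite measure $\rho$ on $0\le r,r'\le R_p$, and

$$w_n=\iint\rho(dr,dr')\,\frac{u_n(r)\,u_n(r')}{r\,r'} . \tag{6}$$

For real $U$ this covers the expression $|\int M\psi_n\,d^3r|^2$ of [5], incoherent mixtures of such expressions, and the point source. For an unstable atom, $w_n$ is the complex pole strength, that is, the coefficient of $1/(\varepsilon_n-\varepsilon)$ in the Green function averaged with $\rho$.

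Let $\varphi(r,\varepsilon)$ be the solution of (5) with $\varphi(0)=0$ and $\varphi'(0)=1$, and put $\varphi_0=\varphi(\cdot,0)$. A dot denotes $\partial/\partial\varepsilon$. We write $G\prec\tilde G$ if every Taylor coefficient of $G(\varepsilon)$ at zero is bounded in modulus by the corresponding coefficient of $\tilde G(x)$.

### 1.1 Energy dependence of the solutions at short distances

Let $u_0$ be a zero-energy solution without zeros on $(0,L]$, and suppose that

$$\int_0^r|u_0|^2\,dr'\le\Lambda\, r\,|u_0(r)|^2,\qquad 0<r\le L. \tag{7}$$

If $|u_0|$ is non-decreasing, (7) holds with $\Lambda=1$. We use the quadratures of Zeldovich's method [12], but take the energy as the perturbation:

$$y=\sum_{k\ge0}(-\varepsilon)^k\tau_k,\qquad \tau_0=1,\qquad \tau_k(r)=\int_0^r\frac{dr'}{u_0(r')^2}\int_0^{r'}u_0^2\,\tau_{k-1}\,dr'' . \tag{8}$$

By induction, (7) gives $|\tau_k'|\le\Lambda r(\Lambda r^2/2)^{k-1}/(k-1)!$ and $|\tau_k|\le(\Lambda r^2/2)^k/k!$. Hence

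$$y\prec e^{\Lambda r^2x/2},\qquad y'\prec\Lambda r x\,e^{\Lambda r^2x/2}. \tag{9}$$

Since $(u_0^2y')'=-\varepsilon u_0^2y$, the product $u_0y$ solves the equation at energy $\varepsilon$.

Apply this first to $U=0$. The zero-energy solutions are

$$f_0=\sqrt{r/2}\,J_1(s),\qquad g_0=-\pi\sqrt{2r}\,Y_1(s),\qquad j^0_\pm=g_0\mp2\pi if_0, \tag{10}$$

with $s=\sqrt{8r}$. We have $|j^0_\pm|^2=(\pi^2/4)s^2(J_1^2+Y_1^2)$ and

$$\frac{d}{ds}\left[s^2(J_1^2+Y_1^2)\right]=-s^2\frac{d}{ds}(J_0^2+Y_0^2)>0,$$

because $J_0^2+Y_0^2$ decreases by Nicholson's formula [13]. Thus (9) holds for $u_0=j^0_\pm$ with $\Lambda=1$.

Call the corresponding series $z_\pm$, and define $j_\pm=j_\pm^0z_\pm=g\mp2\pi if$. The Coulomb solutions $f$ and $g$ are entire in $\varepsilon$, and

$$f=r+O(r^2),\qquad g=1-2r(\ln2r+2\gamma-1)+O(r^2\ln r),\qquad f'g-fg'=1, \tag{11}$$

where $\gamma$ is Euler's constant.

The decaying Coulomb solution is the Whittaker function $W=W_{\nu,1/2}(2r/\nu)$. Its standard expansion at small $r$ is

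$$\Gamma(1-\nu)W=1-2r\Big[\ln\frac{2r}{\nu}+\frac{\Gamma'}{\Gamma}(1-\nu)+\frac1{2\nu}+2\gamma-1\Big]+O(r^2\ln r).$$

Comparing with (11) and using the reflection formula, we find $\Gamma(1-\nu)W=g+Hf$, where

$$H=-2[\pi\cot\pi\nu+h(\nu)],\qquad h(\nu)=\frac{\Gamma'}{\Gamma}(\nu)+\frac1{2\nu}-\ln\nu . \tag{12}$$

### 1.2 Exact expression for the formation probability

For $r\ge R$ write $\varphi=Af+Bg$, and put

$$F_\pm=A\pm2\pi iB=(\varphi'j_\pm-\varphi j_\pm')\big|_{r=R},\qquad N=F_+F_- . \tag{13}$$

The expansion $A/B=1/a+r_e\varepsilon/2+\dots$ defines the Coulomb-modified scattering length $a$ and effective range $r_e$. Where $N\neq0$, we also set

$$P(\varepsilon)=\iint\rho\,\frac{\varphi(r,\varepsilon)\varphi(r',\varepsilon)}{rr'},\qquad e^{\sigma}=\frac PN,\qquad e^{2\pi i\eta}=\frac{F_+}{F_-}. \tag{14}$$

A level occurs when $A/B=H$, that is, when

$$\cot\pi\eta(\varepsilon_n)=-\cot\pi\nu_n-h(\nu_n)/\pi . \tag{15}$$

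To normalize the state, put $[u]=u'\dot u-u\dot u'$ for any family of solutions. Equation (5) gives $[u]'=u^2$. At a level $\varphi=\lambda W$ for $r\ge R$, so

$$\int_0^\infty\varphi^2dr=[\varphi](R)-\lambda^2[W](R). \tag{16}$$

By (11), $[\varphi](R)$ equals $A\dot B-\dot AB$ plus a quadratic form in $(A,B)$ whose coefficients involve only $f$ and $g$. The same holds for $W$, whose coefficients are $(H,1)/\Gamma(1-\nu)$. The two quadratic forms cancel in (16), which leaves

$$A\dot B-\dot AB+B^2\dot H=N\left(\frac{\dot\eta}{2}+\frac1Z\right),$$

where, using $d\nu/d\varepsilon=\nu^3/2$,

$$Z(\nu)=\frac{H^2+4\pi^2}{\dot H}=\frac4{\nu^3}\;\frac{\pi^2+\pi h\sin2\pi\nu+h^2\sin^2\pi\nu}{\pi^2-h'(\nu)\sin^2\pi\nu}. \tag{17}$$

The coefficients of $W$ are analytic at integer $\nu$, so the last expression applies there too. With $Z_n=Z(\nu_n)$ we obtain

$$w_n=e^{\sigma(\varepsilon_n)}\,\frac{Z_n}{1+Z_n\dot\eta(\varepsilon_n)/2}. \tag{18}$$

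For small $a$, (15) gives $n-\nu_n\approx2a$, and $n^3Z_n/4\approx1+[3-2nh(n)]\,2a/n$. Thus the correction (4) is the first term in the expansion of $Z$.

For real $U$ the same functions describe free $s$-wave pairs. At $\varepsilon=p^2$ the outgoing wave is $\chi=g+H_+f$, where $H_+$ is (12) at $\nu=i/p$. Its flux is $\operatorname{Im}H_+=2\pi/(1-e^{-2\pi/p})$, and $\varphi=\operatorname{Im}[(A-B\bar H_+)\chi]/\operatorname{Im}H_+$. Normalizing the squared asymptotic amplitude to $1/\pi p$ gives

$$\frac{dw}{d\varepsilon}=\frac{P\,\operatorname{Im}H_+}{\pi|A-BH_+|^2}\;\longrightarrow\;2e^{\sigma(0)}\qquad(\varepsilon\to0^+). \tag{19}$$

The overall factor in (18) is therefore fixed by the yield of free pairs at threshold.

## 2 Bounds on the effect of the strong interaction and of the source size

The factor $Z_n$ is known once the level is known, so all model dependence in (18) lies in $\sigma$ and $\dot\eta$. We control these by proving that

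$$\frac{F_\pm(\varepsilon)}{F_\pm(0)}\prec\frac1{1-t_sx},\qquad\frac{P(\varepsilon)}{P(0)}\prec\frac1{1-t_px} \tag{20}$$

with explicit $t_s$ and $t_p$. We assume $P(0)\ne0$ and $F_\pm(0)\ne0$. The second condition is automatic for real $U$, and in general it excludes only $a=\pm i/2\pi$.

### 2.1 Local potentials, including absorptive ones

Let $L=\max(R,R_p)$, and suppose that $\varphi_0$ has no zero on $(0,L]$. Then (7) holds for $\varphi_0$ with some finite $\Lambda\ge1$, and $\varphi=\varphi_0y$. Substitution in (13) gives

$$\frac{F_\pm(\varepsilon)}{F_\pm(0)}=\big[\,yz_\pm+\beta_\pm(y'z_\pm-yz_\pm')\big]_{r=R},\qquad\beta_\pm=\frac{j^0_\pm\,(f_0+ag_0)}{1\pm2\pi ia}\bigg|_{r=R}. \tag{21}$$

Put $\beta=\max|\beta_\pm|$. By (9), the ratio (21) is majorized by

$$e^{\Lambda R^2x}(1+2\beta\Lambda Rx)\prec e^{\Lambda R(R+2\beta)x}.$$

Similarly, $P/P(0)\prec1+Q(e^{\Lambda R_p^2x}-1)\prec e^{Q\Lambda R_p^2x}$, where

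$$Q=\frac1{|P(0)|}\iint|\rho|\,\frac{|\varphi_0(r)\varphi_0(r')|}{rr'}\ge1 .$$

Note that $Q=1$ for a point source, and also for every non-negative source when $U$ is real. We have proved (20) with

$$t_s=\Lambda R(R+2\beta),\qquad t_p=Q\Lambda R_p^2 . \tag{22}$$

These constants are uniform over a wide class of potentials. Let $V_-=\min(\operatorname{Re}U,0)-2/r$ for $r<L$ and $V_-=0$ beyond, and suppose that $V_-$ has no bound state. By Sturm's theorem its regular zero-energy solution $v$ is positive on $(0,\infty)$. It is also concave, and hence non-decreasing.

Wherever $\varphi_0\neq0$, we have

$$|\varphi_0|''\ge(\operatorname{Re}U-2/r)|\varphi_0|\ge V_-|\varphi_0|.$$

So $|\varphi_0|'v-|\varphi_0|v'$ is non-decreasing. It vanishes at the origin, and therefore $|\varphi_0|'/|\varphi_0|\ge v'/v\ge0$. In particular $\varphi_0$ never returns to zero.

*Thus $\Lambda=1$ whenever the attractive part of the interaction inside $r<L$ does not bind by itself. Repulsion and absorption may have any strength.*

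For $R\ll1$ and $|a|\ll1$, (21) gives $\beta\approx|R+a|$. For real $U$ and any $a$, including $a=\infty$, the Cauchy–Schwarz inequality gives

$$\beta\le|j^0_\pm(R)|^2/2\pi . \tag{23}$$

So in this class $t_s=O(R^2)$ when $a=O(R)$, and for real $U$ always $t_s=O(R)$.

### 2.2 Non-local interactions and the open neutral channel

Now let $u=(u_1,u_2)$. The second component describes a neutral pair, such as $\pi^0\pi^0$, with reduced mass $m\mu$, $m\le1$, and threshold at $\varepsilon=-\Delta<0$. For $r>R$ it is an outgoing wave with momentum $\kappa=\sqrt{m(\Delta+\varepsilon)}$. In this subsection $R$ also encloses the source.

On functions with $u(0)=0$, introduce the norm $\|u\|^2=\int_0^R(|u_1'|^2+|u_2'|^2/m)\,dr$ and the bilinear form

$$q_\varepsilon(u,v)=\int_0^R\Big(u_1'v_1'+\frac{u_2'v_2'}m-\varepsilon\,u\cdot v\Big)dr+V(u,v)-\frac{i\kappa}m\,u_2(R)v_2(R). \tag{24}$$

The bounded symmetric form $V$ contains the Coulomb term, the threshold shift $-\Delta$ and the strong interaction, which may be non-local. The source is any bounded bilinear form $\rho$. The no-binding condition is now taken with a margin $0<\theta\le1$:

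$$\operatorname{Re}V(\bar u,u)\ge-(1-\theta)\|u\|^2 . \tag{25}$$

Then $\operatorname{Re}q_0(\bar u,u)\ge\theta\|u\|^2$, and $\|q_0^{-1}\|\le1/\theta$ by the Lax–Milgram lemma.

As in $R$-matrix theory [14], define $\varphi$ by $q_\varepsilon(\varphi,v)=v_1(R)$ for all $v$. This is the solution with $\varphi_1'(R)=1$. Put

$$b=\varphi_1(R),\qquad F_\pm=(j_\pm-bj_\pm')\big|_{r=R},\qquad P=\rho(\varphi,\varphi).$$

The Green function inside $r<R$ is the inverse of the form $q_\varepsilon-u_1(R)v_1(R)/b_W$, where $b_W=W(R)/W'(R)$. This inverse equals $q_\varepsilon^{-1}+\varphi\otimes\varphi/(b_W-b)$, so the pole strength is $P/(\dot b-\dot b_W)$. The denominator is the right side of (16) with $\varphi_1$ in place of $\varphi$. Hence (15) and (18) hold unchanged.

It remains to prove (20). We have $|u_1(r)|^2+|u_2(r)|^2/m\le r\|u\|^2$. For $k\ge1$, the $k$th Taylor coefficient of $\kappa$ is at most $\Delta^{1/2-k}/2$ in modulus. So the $k$th coefficient of $q_0-q_\varepsilon$ has norm at most $\omega\Delta^{1-k}$, with $\omega=(R^2+R/\sqrt\Delta)/2$. The Neumann series then gives, for the norms of the coefficients,

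$$\varphi\prec\|\varphi(\cdot,0)\|\left(1-\frac{\omega x/\theta}{1-x/\Delta}\right)^{-1}\prec\frac{\|\varphi(\cdot,0)\|}{1-t_0x},\qquad t_0=\frac\omega\theta+\frac1\Delta . \tag{26}$$

Since $\|\varphi(\cdot,0)\|\le\sqrt R/\theta$, it follows that $b\prec(R/\theta)/(1-t_0x)$.

At $r=R$, (9) gives $z_\pm\prec1/(1-t_0x)$ and $z_\pm'\prec Rx/(1-t_0x)$. Also,

$$F_\pm=z_\pm\big[F_\pm(0)-(b-b(0))\,j_\pm^{0\,\prime}\big]-b\,j^0_\pm z_\pm' .$$

Therefore $F_\pm/F_\pm(0)\prec(1-t_0x)^{-1}[1+t_1x/(1-t_0x)]$, where

$$t_1=\frac R\theta\;\frac{t_0|j_\pm^{0\,\prime}(R)|+R|j^0_\pm(R)|}{\min|F_\pm(0)|}.$$

The $k$th coefficient of $P/P(0)$ is at most $Q(k+1)t_0^k$, where now $Q=\|\rho\|\,\|\varphi(\cdot,0)\|^2/|P(0)|\ge1$. Thus (20) holds with

$$t_s=2t_0+t_1,\qquad t_p=2Qt_0 . \tag{27}$$

For fixed $\theta$ and $R\to0$ we have $j_\pm^{0\,\prime}=O(\ln R)$ and $F_\pm(0)\to1$. At fixed $Q$, both constants are then $O(R^2+1/\Delta)$. For pionium, $1/\Delta\approx2\cdot10^{-4}$.

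### 2.3 Relations between the formation probabilities and their accuracy

From here on only (20) is used. Put $t=\max(t_s,t_p)$. We consider all levels that satisfy

$$|\varepsilon_n|\le\frac1{10t},\qquad|Z_n|\,t_s\le1 .$$

Since $\varepsilon_n\approx-1/n^2$ and $Z_n\approx4/n^3$ for pionium, these conditions include its whole atomic series.

If $G(0)=1$ and $G\prec1/(1-tx)$, then $G$ has no zeros for $|\varepsilon|<1/2t$. Expanding the logarithm in powers of $G-1$ gives

$$\ln G\prec\ln\frac{1-tx}{1-2tx}.$$

Differentiate this majorant $k$ times, and apply the result to $P$, $F_+$ and $F_-$. In the disc $|\varepsilon|\le1/10t$ we get, for all $k\ge1$,

$$\frac{|\sigma^{(k)}|}{k!}\le C_k(t_p^k+2t_s^k),\qquad\frac{|\eta^{(k)}|}{k!}\le\frac{C_kt_s^k}\pi,\qquad C_k=\frac{(5/2)^k-1}k . \tag{28}$$

In particular $|Z_n\dot\eta/2|<1/4$. We shall also use the inequality $|\ln\zeta_1-\ln\zeta_2|\le2|\zeta_1-\zeta_2|$, valid when $|\zeta_{1,2}-1|\le1/2$.

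**A law without free parameters.** Equations (18) and (28) with $k=1$ give

$$\left|\ln\frac{w_n/w_m}{Z_n/Z_m}\right|\le\frac32(t_p+2t_s)|\varepsilon_n-\varepsilon_m|+\frac{3t_s}{2\pi}\big(|Z_n|+|Z_m|\big). \tag{29}$$

Thus $n^{-3}$ in (2) should be replaced by $Z(\nu_n)$. By (23), this stays accurate for $|a|\gtrsim r_B$, where both (2) and (4) fail.

**A formula with fourth-order error.** Taylor's theorem and (28) with $k=2$ give

$$w_n=e^{\sigma(0)}\,\frac{Z_n\,e^{\dot\sigma(0)\varepsilon_n+E_n}}{1+Z_n\dot\eta(0)/2},\qquad|E_n|\le\frac{21}8\Big[(t_p^2+2t_s^2)|\varepsilon_n|^2+\frac2\pi t_s^2|\varepsilon_nZ_n|\Big]. \tag{30}$$

For local potentials, (14) and (21) express both coefficients through zero-energy quantities:

$$\dot\eta(0)=-\frac{a^2r_e}{1+4\pi^2a^2},\qquad\dot\sigma(0)=\sum_\pm\big[\tau+\tau_\pm+\beta_\pm(\tau'-\tau_\pm')\big]_{r=R}-\big\langle\tau(r)+\tau(r')\big\rangle . \tag{31}$$

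Here $\tau$ and $\tau_\pm$ are the integrals $\tau_1$ of (8) for $\varphi_0$ and $j^0_\pm$. The average is taken with the weight $\rho\,\varphi_0(r)\varphi_0(r')/[rr'P(0)]$.

**Sum rules of any order.** The potential and the source can also be eliminated altogether. Take any $k+1$ distinct levels, $k\ge1$, and relabel them $\varepsilon_0,\dots,\varepsilon_k$.

Equation (15) gives each $\eta(\varepsilon_i)$ up to an integer. By (28) these values differ from one another by less than $0.1$, so their differences are fixed. Let $\hat\eta$ be the polynomial of degree at most $k$ that interpolates them, and put

$$X_i=w_i\left(\frac1{Z_i}+\frac12\frac{d\hat\eta}{d\varepsilon}(\varepsilon_i)\right),\qquad\Pi_i=\prod_{l\ne i}(\varepsilon_i-\varepsilon_l). \tag{32}$$

These quantities contain only formation probabilities and level positions.

By the Hermite–Genocchi formula, a divided difference of order $k$ of a function $G$ on a disc is at most $\sup|G^{(k)}|/k!$ in modulus. The derivative of $\eta-\hat\eta$ at $\varepsilon_i$ equals $\Pi_i$ times the divided difference $\eta[\varepsilon_0,\dots,\varepsilon_k,\varepsilon_i]$. Its modulus is therefore at most $C_{k+1}t_s^{k+1}|\Pi_i|/\pi$.

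Since $|\Pi_i|\le(5t)^{-k}$, replacing $\eta$ by $\hat\eta$ changes $Z_i\dot\eta/2$ by less than $0.1$. So (18) gives

$$X_i=e^{\sigma(\varepsilon_i)+e_i},\qquad|e_i|\le C_{k+1}t_s^{k+1}|Z_i\Pi_i|/\pi<0.2 .$$

Also $|\sigma(\varepsilon_i)-\sigma(\varepsilon_0)|\le0.9$, so the principal logarithm of $X_i/X_0$ is the difference of the exponents. Finally, $\sum_i1/\Pi_i=0$, and $\sum_i\sigma(\varepsilon_i)/\Pi_i$ is the $k$th divided difference of $\sigma$. We arrive at the main result.

*For the interactions of Sections 2.1 and 2.2, for every $k\ge1$, and for any $k+1$ distinct levels with $|\varepsilon_i|\le1/10t$ and $|Z_i|t_s\le1$,*

$$\boxed{\;\left|\sum_{i=1}^k\frac{\ln(X_i/X_0)}{\Pi_i}\right|\le C_k\,(t_p^k+2t_s^k)+\frac{C_{k+1}}\pi\,t_s^{k+1}\sum_{i=0}^k|Z_i|\;} \tag{33}$$

Setting the left side to zero predicts $\ln w_0$ from the other $k$ probabilities. The error is at most $|\Pi_0|$ times the right side.

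**Optimality.** Take $U=0$ and fix $0<s_0<\dots<s_k\le1$. Consider incoherent sources concentrated at the radii $s_lR_p$, so that $P=\sum_lp_l\,y(s_lR_p,\varepsilon)^2$ with $p_l>0$.

As $R_p\to0$, the function $y(sR_p,\zeta/R_p^2)^2$ tends to $\sin^2(s\sqrt\zeta)/s^2\zeta$, locally uniformly in $\zeta$. The $j$th Taylor coefficient of the limit is a non-zero multiple of $s^{2j}$. So the matrix of scaled divided differences

$$R_p^{-2j}\;y(s_lR_p,\cdot)^2[\varepsilon_k,\dots,\varepsilon_{k-j}],\qquad j,l=0,\dots,k,$$

tends to an invertible Vandermonde matrix with rescaled rows.

For small $R_p$ we can therefore choose $|d_l|\le1/2$ such that $\sum_ld_l\,y(s_lR_p,\varepsilon)^2$ vanishes at $\varepsilon_1,\dots,\varepsilon_k$ and equals $cR_p^{2k}\Pi_0$ at $\varepsilon_0$, with $c>0$ independent of $R_p$. The two sources $p_l=1\pm d_l$ have the same levels and the same $w_1,\dots,w_k$. Their values of $w_0$ differ by a relative amount of order $R_p^{2k}$.

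*Hence no relation that uses only the levels and $k$ probabilities can improve on the order $R_p^{2k}$ in (33).*

**Size of the bounds.** For pionium $r_B=387.5$ fm. Take a real local potential with $\Lambda=1$, range 2 fm and $|a|\le0.2$ fm, and any non-negative source of radius 10 fm. Then $|j_\pm^0(R)|<1.05$, and (22) gives $t_s<9\cdot10^{-5}$ and $t_p<6.7\cdot10^{-4}$. The bounds become:

| Relation | Input besides the levels | Error in $\ln w_n$, for all $n$ |
|---|---|---|
| (30) | $\sigma(0)$ and the coefficients (31) | $<1.3\cdot10^{-6}$ |
| (33), $k=2$ | $w_{1s},w_{2s}$ | $<4\cdot10^{-7}$ |
| (33), $k=3$ | $w_{1s},w_{2s},w_{3s}$ | $<5\cdot10^{-11}$ |

These figures bound the hadronic model dependence within (5). They do not include relativistic corrections.

A known long-range correction, such as vacuum polarization, can be included. Its part at $r<R$ goes into $U$, and $W$ becomes the decaying solution of the corrected exterior equation. The functions $A$, $B$ and $H$ are then defined by matching to $f$ and $g$ at $r=R$. The derivation is unchanged, with $2\pi\cot\pi\eta=H$ in place of (15) and the first expression in (17) for $Z$.

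## 3 Exact Deser formula in terms of the wave function at the origin, and the meaning of its radius

We return to local potentials. Equation (5) gives $(\varphi'g-\varphi g')'=Ug\varphi$ and $(\varphi f'-\varphi'f)'=-Uf\varphi$. Hence

$$A=1+\int_0^RUg\varphi\,dr,\qquad B=-\int_0^RUf\varphi\,dr . \tag{34}$$

Consider a level $\nu_n=n-\delta_n$ at which $N\neq0$ and $A\ne0,1$. Define

$$\langle r\rangle_n=\frac B{1-A}=\frac{\int Uf\varphi\,dr}{\int Ug\varphi\,dr},\qquad\Omega_n^2=\frac{n^3Z_n\cos^2\pi\eta}{4\,(1+Z_n\dot\eta/2)},$$

with all functions taken at $\varepsilon_n$. Thus $\langle r\rangle_n$ is the mean of $f/g\approx r$ with the weight $Ug\varphi$.

The Coulomb state has $u'(0)^2=4/n^3$. Equation (18) for a point source, together with $A^2=N\cos^2\pi\eta$, then gives $1+c_n=\Omega_n/A$. The sign of $\Omega_n$ corresponds to the choice of sign of $u_n$. Substituting in the level condition $1/H=B/A=\langle r\rangle_n(1/A-1)$, we obtain

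$$\frac{\tan\pi\delta_n}{2\,[\pi-h(\nu_n)\tan\pi\delta_n]}=\langle r\rangle_n\left(\frac{1+c_n}{\Omega_n}-1\right). \tag{35}$$

This relation is exact. For small $\delta_n$ and $t_s$, its left side is approximately $\delta_n/2$ and $\Omega_n=1+O(\delta_n)+O(t_s)$, so it reduces to (3). Formula (3) therefore remains valid for $c_n\sim1$, provided the first-order weight $Ur$ of [7] is replaced by $Ug\varphi$.

It was proposed in [7] to determine the radius of the strong interaction by measuring the shift and $c_n$. To see what such a measurement can establish, consider the threshold value $\langle r\rangle=B(0)/[1-A(0)]$. Let $U\le0$ be non-zero, let $\varphi_0>0$ on $(0,R]$, and let $R\le0.09$.

On this interval $g_0'=-2\pi Y_0(\sqrt{8r})>0$, so $g_0\ge1$. The variable $\xi=f_0/g_0$ satisfies $\xi'=g_0^{-2}$, so it increases and $\xi\le r$. The weight $Ug_0\varphi_0$ has one sign, and therefore $0<\langle r\rangle\le\xi(R)\le R$.

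Write $\varphi_0=g_0\Phi(\xi)$. Then $d^2\Phi/d\xi^2=g_0^4U\Phi\le0$. So $\Phi$ lies below its tangents at the two ends of the interval, which are $\xi$ and $A\xi+B$. These two lines meet exactly at $\xi=\langle r\rangle$.

Integrating $[u]'=u^2$ over $(0,R)$ for $u=\varphi$ and for $u=Af+Bg$ gives Bethe's formula [15] in the form

$$\tfrac12B^2r_e=\dot AB-A\dot B=\int_0^{\xi(R)}g_0^4\left[(A\xi+B)^2-\Phi^2\right]d\xi . \tag{36}$$

The integrand is non-negative, and for $\xi<\langle r\rangle$ it is at least $(A\xi+B)^2-\xi^2$. The integral of the latter up to $\langle r\rangle$ is $\langle r\rangle B(B+\langle r\rangle)/3$. Since $\langle r\rangle/B=1+\langle r\rangle/a$, we find

$$r_e\ge\frac43\langle r\rangle+\frac{2\langle r\rangle^2}{3a}. \tag{37}$$

For a thin shell of radius $r_1$, the function $\Phi$ coincides with the two tangents. The ratio of the two sides of (37) then lies between $1$ and $g_0(r_1)^4$, which tends to $1$ as $r_1/r_B\to0$. So the inequality is sharp. It strengthens, for purely attractive potentials, the known positivity of $r_e$ [16], and it complements the causality upper bound [17].

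There is no bound in the opposite direction. The reason is the familiar sensitivity of $\psi(0)$ to very short distances [18]. Take any bounded $U$ of the above class, and add the well $-(\lambda/r_1)^2$ on $r<r_1$, with $0<\lambda<\pi/2$. As $r_1\to0$ we have $\varphi(r_1)=O(r_1)$ and $\varphi'(r_1)\to\cos\lambda$. Hence $(A,B)\to(A,B)\cos\lambda$, locally uniformly in $\varepsilon$.

In this limit $a$, $r_e$ and each level are unchanged, because they depend only on $A/B$. However, $\langle r\rangle$ becomes $B\cos\lambda/(1-A\cos\lambda)$, which tends to zero as $\lambda\to\pi/2$. For an attractive interaction, a joint measurement of the shift and of the wave function at the origin thus gives lower bounds on the range and on the effective range, but determines neither.

## References

1. J. Gasser, V. E. Lyubovitskij, A. Rusetsky, Phys. Rept. 456 (2008) 167.
2. S. Deser, M. L. Goldberger, K. Baumann, W. Thirring, Phys. Rev. 96 (1954) 774.
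3. T. L. Trueman, Nucl. Phys. 26 (1961) 57.
4. H.-W. Hammer, A. Rusetsky, arXiv:2609.06624.
5. L. L. Nemenov, Yad. Fiz. 41 (1985) 980.
6. I. Amirkhanov, I. Puzynin, A. Tarasov, O. Voskresenskaya, O. Zeinalova, Phys. Lett. B 452 (1999) 155.
7. O. Voskresenskaya, arXiv:2608.03795.
8. A. Gashi, G. Rasche, W. S. Woolcock, arXiv:hep-ph/0104059.
9. R. Lednický, arXiv:nucl-th/0501065, Eqs. (41), (42).
10. F. S. Ham, Solid State Physics 1 (1955) 127; M. J. Seaton, Rep. Prog. Phys. 46 (1983) 167.
11. E. Fermi, E. Segrè, Z. Phys. 82 (1933) 729; L. L. Foldy, Phys. Rev. 111 (1958) 1093.
12. Ya. B. Zeldovich, Zh. Eksp. Teor. Fiz. 31 (1956) 1101.
13. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, §§13.73–13.74.
14. E. P. Wigner, L. Eisenbud, Phys. Rev. 72 (1947) 29.
15. H. A. Bethe, Phys. Rev. 76 (1949) 38.
16. L. D. Landau, E. M. Lifshitz, *Quantum Mechanics*, §133; D. Germani, arXiv:2605.18207.
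17. S. König, D. Lee, H.-W. Hammer, arXiv:1210.8304.
18. G. P. Lepage, arXiv:nucl-th/9706029.
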